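\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Set}{\mathfrak{S}}

\title{Rigid and flexible models for cone structures of equation type}
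\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of $m$ ordinary differential equations of order $k+1$ induces a field of ruled cones on its solution space, which has dimension $n=(k+1)m$. We prove that, for all $m$ and all $n>3$, this structure is flat if its cones are projectively equivalent to one generic model. This was expected by Frelik and Kry\'nski, who treated $m=1$ and $(m,n)=(2,4)$. In the holomorphic category we also find all models whose structures are not determined by a finite jet. They correspond to linear systems whose solution space is enlarged by exactly one dimension by a first order operator. Apart from four low-dimensional cases, these are the only non-rigid models whose dual curve lies on no cubic.
\end{abstract}

\section{Introduction}

\subsection{Results.}
The solution space $M$ of a system
\begin{equation}\label{eq:ODE}
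y^{(k+1)}=F(t,y,y',\ldots,y^{(k)}),\qquad y=(y^1,\ldots,y^m),\quad k\geq1,
\end{equation}
has dimension $n=(k+1)m$. Its tangent space at a solution consists of the solutions of the linearized system. Those with a zero of order at least $k$ at a given $t$ form an $m$-plane, and as $t$ varies these planes sweep out a cone. This field of cones is the \emph{cone structure} of \eqref{eq:ODE}. It is \emph{isotrivial} if all the cones are linearly equivalent to one model, and \emph{flat} if it is translation invariant in suitable local coordinates. We call a model \emph{rigid} if every isotrivial structure with this model that comes from a system \eqref{eq:ODE} is flat.

Let $\mathfrak{R}_m^{n-1}$ be the space of submanifolds of $\PP^{n-1}$ ruled by a one-parameter family of $(m-1)$-planes. The ruling is part of the data, so these are immersed curves in the Grassmannian $\Gr_m(V)$, where $\dim V=n$. As in \cite{FK}, the topology is that of smooth convergence of local parametrizations on compact sets. Our first theorem holds in the real smooth and in the holomorphic category.

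\begin{theorem}\label{thm:generic}
Let $m,k\geq1$ and $n=(k+1)m>3$. There is an open dense subset $\Set_m^{n-1}\subset\mathfrak{R}_m^{n-1}$ consisting of rigid models. A system \eqref{eq:ODE} whose cone structure is isotrivial with model in $\Set_m^{n-1}$ is locally contact equivalent to a linear system.
\end{theorem}

The statement is false for $n=3$ (Remark \ref{rem:three}). The other two theorems concern the models that are not generic, and are stated in the holomorphic category. A model is the same thing as a linear system of order $k+1$, so we may regard $V$ as a space of $\C^m$-valued functions of a parameter $\lambda$ (Section \ref{sec:models}).

\begin{definition}\label{def:flex}
A \emph{first order operator} is an operator $D=a(\lambda)\partial_\lambda+B(\lambda)$ with meromorphic coefficients, where $a$ is a scalar, possibly zero, and $B$ is an $m\times m$ matrix. A model is \emph{flexible} if
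\[
\dim(V+DV)=\dim V+1
\]
for some first order operator $D$.
\end{definition}

Flexible models can be written down explicitly: $V=\langle u,Du,\ldots,D^ru\rangle\oplus V_c$ with $DV_c\subset V_c$ and $D^{r+1}u\notin V$ (Remark \ref{rem:normal}). The next theorem has no genericity assumption.

\begin{theorem}\label{thm:dichotomy}
Fix a holomorphic model with $n\geq3$, and consider isotrivial cone structures with this model that come from systems \eqref{eq:ODE}.
\begin{enumerate}
\item[(a)] If the model is flexible, there is a family of such structures depending on an arbitrary function of one variable. It contains non-flat structures that agree with the flat one to arbitrarily high order at a point.
\item[(b)] If the model is not flexible, there is an integer $\ell_0$ such that any two such structures, given by adapted coframes with the same $\ell_0$-jet at a point, are isomorphic near that point. In particular, their germs depend on finitely many constants.
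\end{enumerate}
\end{theorem}

Under a mild algebraic assumption, flexibility is the only obstruction to rigidity. The \emph{dual curve} of a model is the curve in $\Gr_m(V^*)$ spanned by the evaluation functionals $f\mapsto f^i(\lambda)$. We say that it \emph{lies on no cubic} if every cubic form in the Pl\"ucker coordinates that vanishes on it vanishes on the whole Grassmannian.

\begin{theorem}\label{thm:cubic}
Let $n\geq6$ and $n-m\geq4$. A holomorphic model whose dual curve lies on no cubic is rigid if and only if it is not flexible.
\end{theorem}

For $n>3$ the inequalities exclude only $(m,k)=(1,3),(1,4),(2,1),(3,1)$. We show by examples that the assumption on cubics cannot be omitted, and that the statement fails for $(m,k)=(1,3)$. We do not obtain a list of all non-rigid models. What remains undecided is which non-flexible models are rigid when the dual curve lies on a cubic, or in the four excluded cases. For these models Theorem \ref{thm:dichotomy}(b) still shows that the non-flat structures depend on finitely many constants.

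\subsection{Background and motivation.}
The closest earlier work is that of Frelik and Kry\'nski \cite{FK}. They proved Theorem \ref{thm:generic} for $m=1$, and for $m=2$, $n=4$, the latter with the help of computer algebra. They expected it to hold in general \cite[Remark 2]{FK}, and asked for a description of the exceptional curves \cite[Remark 1]{FK}. We take over their strategy of deriving equations for the structure functions and differentiating them along the model curve. Their proof then requires an explicit test curve in each case. We replace it by an interpolation argument that works for all $m$ and $k$ and needs no machine computation.

Proving flatness by confining the structure functions to a linear space attached to the model goes back to Hwang \cite{H}, in the theory of varieties of minimal rational tangents; see also \cite{FH} and the recent papers \cite{CN,L}. In that theory the constraint comes from a characteristic conic connection rather than from a system \eqref{eq:ODE}. The description of projective curves by linear equations is due to Wilczynski, and its use for the linearizations of nonlinear equations was developed by Doubrov \cite{D}.

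Several models are known to carry large families of non-flat structures, governed by dispersionless Lax systems. They include rational normal curves \cite{B,FeK}, the quadric surface \cite{G}, the Cayley cubic \cite{KM}, and certain transcendental homogeneous ruled surfaces \cite{K}. Theorem \ref{thm:dichotomy} identifies the property that these examples share, and shows that it is necessary. The passage from symbols to finite determinacy in its proof is a standard method in the formal theory of overdetermined systems \cite{S}. The proof of Theorem \ref{thm:cubic} uses Morin's classification of pairwise incident planes \cite{M,O}.

\section{Preliminaries}

Throughout, $n\geq3$, $\K$ is $\R$ or $\C$, and $I\subset\K$ is an interval or a disc. Primes denote derivatives in $\lambda\in I$.

\subsection{Cone structures and linear systems.}\label{sec:models}
Let $\gamma\colon I\to\Gr_m(V)$ be a curve, spanned by the columns of a matrix $v(\lambda)$. It is \emph{non-degenerate}, or a \emph{model}, if the columns of $v,v',\ldots,v^{(k)}$ form a basis of $V$ for each $\lambda$. Only such curves arise from systems \eqref{eq:ODE}.

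Let $E(\lambda)$ be the span of $v,\ldots,v^{(k-1)}$, and choose $\psi(\lambda)\colon V\to\K^m$ with kernel $E(\lambda)$. By differentiation, $\psi^{(j)}v^{(i)}$ vanishes for $i+j<k$ and is invertible for $i+j=k$. Hence $(\psi,\ldots,\psi^{(k)})\colon V\to\K^n$ is an isomorphism, and $\gamma=\ker(\psi,\ldots,\psi^{(k-1)})$. The map $f\mapsto\psi(\cdot)f$ therefore identifies $V$ with the solution space of a linear system of order $k+1$. Conversely, every such system gives a model. The dual curve is $R(\lambda)=E(\lambda)^\perp\subset V^*$, the span of the rows of $\psi(\lambda)$.

An isotrivial structure with model $\gamma$ is given locally by an \emph{adapted coframe}. This is a $V$-valued $1$-form $\theta$ on $M$, invertible at each point, and the cone at $x$ is ruled by the planes $\theta_x^{-1}\gamma(\lambda)$. The manifold of these planes is $N=M\times I$. Isomorphisms and flatness are understood locally, near points of $N$. The flat structure is given by $\theta=\dd x$ on $M=V$, and it is the cone structure of the linear system above.

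The infinitesimal symmetries of the model form the Lie algebra
\[
\g=\{h\in\End V\ |\ \psi h=a\psi'+B\psi\text{ for some }a(\lambda),B(\lambda)\}.
\]
These are the endomorphisms whose flows slide the curve $E$, equivalently $\gamma$, along itself. They are also the restrictions to $V$ of the first order operators that preserve $V$. If $g$ is a $\g$-valued function with $g(x_0)=0$, then $\theta$ and $e^g\theta$ define the same structure near $(x_0,\lambda)$. Conversely, in the holomorphic category, let $A(x)\in\mathrm{GL}(V)$ map an arc of $\gamma$ into $\gamma$, with $A(x_0)=\id$. Then $\dd A\,A^{-1}$ is $\g$-valued, so $A=e^g$ for such a function $g$.

\subsection{Structure functions and cone structures of equation type.}
Put $\alpha=\psi\theta$, a $\K^m$-valued $1$-form on $N$. The tautological pair of distributions on $N$ is
\[
\XX=\langle\partial_\lambda\rangle,\qquad \VV=\{\alpha=\alpha'=\cdots=\alpha^{(k-1)}=0\}.
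\]
The structure is of \emph{equation type} if it comes from a system \eqref{eq:ODE}. This means that $N$ has local jet coordinates $(t,y,y_1,\ldots,y_k)$ in which $\VV$ is the Cartan distribution and $\XX$ is spanned by the total derivative of the system. The pair $(\XX,\VV)$ determines the system up to contact transformations; see \cite[Section 2]{FK}. In particular, a system with flat cone structure is contact equivalent to a linear one.

Let $\TT=\Hom(\Lambda^2V,V)$. The \emph{structure function} $c\colon M\to\TT$ is defined by $\dd\theta(X,Y)=c(\theta X,\theta Y)$. For a covector $\xi$ and a linear map $h$ we write $(\xi\wedge h)(u,v)=\xi(u)hv-\xi(v)hu$, and we set $\TT_0=V^*\wedge\id$. The following lemma is due to Hwang \cite[Section 3]{H}.

\begin{lemma}\label{lem:trace}
If $c\in\TT$ satisfies $c(u,v)\in\langle u,v\rangle$ for all $u,v$, then $c\in\TT_0$. A coframe whose structure function takes values in $\TT_0$ defines a flat structure.
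\end{lemma}
\begin{proof}
The map induced by $c(u,\cdot)$ on $V/\langle u\rangle$ preserves every line, so it is a scalar $\beta(u)$. Taking the trace shows that $\beta$ is linear, and $c=\beta\wedge\id$. If $\dd\theta=\beta\wedge\theta$ for a $1$-form $\beta$, then $\dd\beta\wedge\theta=0$. Since $n\geq3$, we get $\dd\beta=0$. Locally $\beta=\dd g$, and $e^{-g}\theta$ is closed.
\end{proof}

Let $\cA\subset\TT$ be the space of all $c$ such that for each $\lambda$ there is $\eta\in V^*$ with
\begin{equation}\label{eq:A}
\psi\circ c=\eta\wedge\psi'\quad\text{on }\Lambda^2E(\lambda).
\end{equation}
Clearly $\TT_0\subset\cA$. The map $\eta\mapsto\eta\wedge\psi'$ has constant rank, so \eqref{eq:A} is a system of linear equations on $c$, holomorphic in $\lambda$ when $\gamma$ is. For $m\geq2$ it determines $\eta|_E$ uniquely.

For $(m,k)=(2,1)$ condition \eqref{eq:A} is void, and we need a second order equation. Let $u(\lambda),v(\lambda)$ be a basis of $E=\gamma$, and define linear forms $p,q,\mu,\nu$ in $c$ by
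\begin{equation}\label{eq:pq}
c(u,v)=qu'-pv'+\mu u+\nu v.
\end{equation}
Since $\psi u'=-\psi'u$ and $\psi v'=-\psi'v$, we have $p=\eta(u)$ and $q=\eta(v)$. We write $\partial_u$ for the derivative along $\theta^{-1}u$ at fixed $\lambda$. Equation \eqref{eq:second} below is the one used in \cite[Section 3.2]{FK}.

\begin{proposition}\label{prop:type}
Let $\theta$ be an adapted coframe.
\begin{enumerate}
\item[(a)] If the structure is of equation type, then $c$ takes values in $\cA$. For $(m,k)=(2,1)$, moreover,
\begin{equation}\label{eq:second}
\partial_uq-\partial_vp+\mu p+\nu q=pq'-qp'.
\end{equation}
\item[(b)] If $m=1$ and $c$ takes values in $\cA$, the structure is of equation type.
\item[(c)] A holomorphic structure on a connected $M$ that is of equation type near one point of $N$ is of equation type everywhere.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The distribution $\ker\alpha$ is obtained from $\VV$ by taking $k-1$ brackets with $\XX$. Hence $\alpha=G(\dd y-y_1\dd t)$ with $G$ invertible. Put
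\[
\tau=\dd t/\partial_\lambda t=\dd\lambda+\eta\theta,\qquad\eta\colon N\to V^*.
\]
Then $\dd\alpha\equiv\tau\wedge\sigma$ modulo $\alpha$, for some $\sigma$. Contracting with $\partial_\lambda$ gives $\sigma\equiv\alpha'$ modulo $\alpha$ and $\tau$. Thus $\dd\alpha\equiv\tau\wedge\alpha'$ modulo $\alpha$. Comparing with $\dd\alpha=\dd\lambda\wedge\alpha'+\psi\,\dd\theta$ gives \eqref{eq:A}.

The identity $\tau\wedge\dd\tau=0$ reads $\dd_M(\eta\theta)=\eta\theta\wedge\eta'\theta$. For $(m,k)=(2,1)$ we evaluate it on $\theta^{-1}u,\theta^{-1}v$ and get
\[
\partial_uq-\partial_vp+\eta(c(u,v))=p(q'-\eta(v'))-q(p'-\eta(u')).
\]
By \eqref{eq:pq}, this is \eqref{eq:second}.

For (b) and (c) we first show that the structure is of equation type if $\alpha$ is contained in an integrable Pfaffian system of rank $m+1$ that does not annihilate $\partial_\lambda$. Choose first integrals $t,y^1,\ldots,y^m$ with $\partial_\lambda t\neq0$. Put $X=(\partial_\lambda t)^{-1}\partial_\lambda$ and $y_j=X^jy$. The forms of the system that annihilate $X$ are spanned by $\alpha$, and also by $\dd y-y_1\dd t$. Taking Lie derivatives along $X$, we see that $\alpha,\ldots,\alpha^{(i)}$ have the same span as the forms $\dd y_j-y_{j+1}\dd t$, $j\leq i$. So $(t,y,\ldots,y_k)$ are the required coordinates.

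(b) Here $\alpha\wedge\dd\alpha\neq0$, and \eqref{eq:A} gives $\alpha\wedge(\dd\alpha)^2=0$. By Darboux's theorem $\alpha=G(\dd y-z\,\dd t)$. As $\alpha\wedge\alpha'\neq0$, one of $\partial_\lambda t$ and $\partial_\lambda z$ is non-zero. After a Legendre transformation we may assume it is $\partial_\lambda t$, and we use the system $\langle\dd t,\dd y\rangle$.

(c) By analytic continuation \eqref{eq:A} holds on all of $N$. For $m=1$ we apply (b). For $m\geq2$ the system $\langle\alpha,\dd\lambda+\eta\theta\rangle$ is well defined and holomorphic on $N$. It is integrable near one point, hence everywhere.
\end{proof}

\section{Rigidity of structures of equation type}

\subsection{Structures with a generic model.}
Fix an affine chart of $\Gr_m(V)$, and let $J^s$ be the affine space of $s$-jets of curves in this chart. The next lemma says that one generic curve imposes as many linear conditions as all curves together.

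\begin{lemma}\label{lem:interpolation}
Let $\EE$ be a vector space of dimension $r$. Let $\Psi$ be a matrix of linear forms on $\EE$ that depends rationally on a point of $J^s$, and is regular on a non-empty Zariski open set $\UU$. Put $\EE_0=\bigcap_{j\in\UU}\ker\Psi(j)$. Then there is a non-empty Zariski open set $\Omega\subset J^{s+r}$, lying over $\UU$, with the following property. If the jet of a curve at $\lambda_0$ belongs to $\Omega$, then every vector annihilated by $\Psi$ along this curve near $\lambda_0$ belongs to $\EE_0$.
\end{lemma}
\begin{proof}
Along a curve, set $Z_i(\lambda)=\ker\Psi\cap\ker\Psi'\cap\cdots\cap\ker\Psi^{(i)}$. This space contains $\EE_0$ and depends only on the $(s+i)$-jet. Let $\Omega$ be the set of jets over $\UU$ with $Z_r=\EE_0$. It is defined by a maximal rank condition, so it is Zariski open, and it has the stated property. We must show that it is not empty.

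Choose finitely many jets in $\UU$ whose kernels intersect in $\EE_0$. By Hermite interpolation, one polynomial curve has all these jets, at distinct values of $\lambda$. Along it $\Psi$ is a rational function of $\lambda$. Take an open set on which $Z_0,\ldots,Z_{r+1}$ have constant dimensions. Then $Z_i=Z_{i+1}$ for some $i\leq r$. For a section $e$ of $Z_i$ and $j\leq i$ we have $\Psi^{(j)}e'=-\Psi^{(j+1)}e=0$. Hence $Z_i$ is a constant subspace. By rationality it is annihilated by $\Psi$ at the interpolation points as well. Thus $Z_i=\EE_0$, and so $Z_r=\EE_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We apply Lemma \ref{lem:interpolation} with $\UU$ a set of non-degenerate jets. We then let $\Set_m^{n-1}$ consist of the curves which, in some local parametrization, have a jet in $\Omega$. This set is open. It is dense because $\Omega$ is dense, and a jet can be moved into $\Omega$ by a small polynomial perturbation of a spanning matrix (multiplied by a cut-off function in the smooth case). By Lemma \ref{lem:trace}, it suffices to show that the structure function satisfies $c(u,v)\in\langle u,v\rangle$ for all $u,v\in V$.

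Assume first that $(m,k)\neq(2,1)$. Take $\EE=\TT$, and let $\Psi$ express condition \eqref{eq:A}, which depends rationally on the $k$-jet of $\gamma$. By Proposition \ref{prop:type} and Lemma \ref{lem:interpolation}, every value $c$ of the structure function satisfies \eqref{eq:A} for all jets in $\UU$. By continuity it does so for all non-degenerate jets, that is, for all pairs $(\psi,\psi')$ of joint rank $2m$.

Suppose that $u$, $v$ and $w=c(u,v)$ are independent. If $n\geq2m+2$, choose $\psi$ and $\psi'$ vanishing on $u$ and $v$, with $\psi w\neq0$. Otherwise $k=1$ and $m\geq3$. Then choose $\psi$ vanishing on $u$ and $v$, with $\psi w$, $\psi'u$, $\psi'v$ independent. In both cases $\psi w\notin\langle\psi'u,\psi'v\rangle$, which contradicts \eqref{eq:A}.

Now let $(m,k)=(2,1)$. Equation \eqref{eq:second} is linear in
\[
(\partial c,\,c^2)\in\EE=(V^*\otimes\TT)\oplus S^2\TT,
\]
with coefficients rational in the $2$-jet of $\gamma$. Fix $x\in M$. By Lemma \ref{lem:interpolation}, the values of $c$ and $\partial c$ at $x$ satisfy \eqref{eq:second} for all non-degenerate $2$-jets in the chart.

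Use the basis $u,v$ normalized by the chart. Then $u''$ and $v''$ are arbitrary vectors in the plane $\langle u',v'\rangle$, and they enter \eqref{eq:second} only through $p'$ and $q'$. Replace $u''$ by $u''+v'$. Differentiating \eqref{eq:pq} shows that $p'$ increases by $q$ and $q'$ is unchanged. So the right-hand side of \eqref{eq:second} changes by $-q^2$, and $q=0$. In the same way, replacing $v''$ by $v''+u'$ gives $p^2=0$. By \eqref{eq:pq}, $c(u,v)\in\langle u,v\rangle$ for all planes in the chart, and by continuity for all planes.
\end{proof}

\begin{remark}\label{rem:three}
For $n=3$ condition \eqref{eq:A} is void, so every coframe defines a structure of equation type, as noted in \cite{FK}. If no arc of the plane curve $\gamma$ has a non-scalar infinitesimal symmetry, this structure is flat only when $c$ takes values in $\TT_0$. Thus a generic plane curve is not rigid.
\end{remark}

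\subsection{Flexible models and finite determinacy.}
From now on everything is holomorphic, and \emph{general} $\lambda$ means $\lambda$ outside a discrete set. A model is flexible exactly when some first order operator maps a hyperplane of $V$ into $V$ without preserving $V$.

\begin{lemma}\label{lem:basic}
Let $0\neq\xi\in V^*$.
\begin{enumerate}
\item[(a)] For $j<k$ and general $\lambda$, $\xi$ is not in the span of the rows of $\psi,\ldots,\psi^{(j)}$.
\item[(b)] A first order operator that annihilates $\ker\xi$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $\xi=\sum_{i\leq j}b_i\psi^{(i)}$ on an open set, and we may assume $b_j\neq0$. Differentiation gives a non-trivial relation among the rows of $\psi,\ldots,\psi^{(j+1)}$, which is impossible.

(b) All rows of $a\psi'+B\psi$ are multiples of $\xi$. If $a\neq0$, this matrix has rank $m$. Then $m=1$, so $k\geq2$, and we contradict (a) with $j=1$. If $a=0$ and $B\neq0$, we contradict (a) with $j=0$.
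\end{proof}

We linearize the conditions of Proposition \ref{prop:type}(a) at the flat coframe $\dd x$ on $V$. This gives a system $L\omega=0$ with constant coefficients, for a $V$-valued $1$-form $\omega$ on $V$. For $(m,k)\neq(2,1)$ it says that $\dd\omega$ takes values in $\cA$. For $(m,k)=(2,1)$ it says that $\partial_uq-\partial_vp=0$ for all $\lambda$, where $p,q$ are computed from $\dd\omega$; these equations span a finite-dimensional space. Changes of coordinates and of the adapted coframe linearize to
\[
K(Y,g)=\dd Y+g\,\dd x,\qquad Y\colon V\to V,\quad g\colon V\to\g.
\]
The symbol of $K$ at $\xi\in V^*$ is $K(\xi)(w,g)=\xi\otimes w+g\in\End V$. The symbol of $L$ is described by the next lemma.

\begin{lemma}\label{lem:symbol}
Let $\xi\neq0$ and $h\in\End V$. Then $L(\xi)h=0$ if and only if $h$ agrees on $\ker\xi$ with a first order operator.
\end{lemma}
\begin{proof}
The equation $L(\xi)h=0$ says that for each $\lambda$ there is $\eta$ with
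\begin{equation}\label{eq:symbol}
\xi\wedge\psi h=\eta\wedge\psi'\quad\text{on }\Lambda^2E,
\end{equation}
and, for $(m,k)=(2,1)$, that also $\xi\wedge\eta=0$ on $\Lambda^2E$. If $h=a\partial_\lambda+B$ on $\ker\xi$, this holds with $\eta=a\xi$ for general $\lambda$, hence for all $\lambda$.

For the converse take a general $\lambda$, so that $E_0=E\cap\ker\xi$ is a hyperplane of $E$. We claim that $\eta$ can be chosen to vanish on $E_0$. For $(m,k)=(2,1)$ this is the additional condition. In the other cases we use that $\eta\wedge\psi'=0$ on $\Lambda^2E_0$, by \eqref{eq:symbol}. The rank of $\psi'|_{E_0}$ is at least $m-1$, and it equals $m$ if $k\geq2$, by Lemma \ref{lem:basic}(a). If $m\geq2$, this rank is therefore at least $2$, which forces $\eta|_{E_0}=0$. If $m=1$, then $\eta|_{E_0}$ is a multiple of $\psi'|_{E_0}$, and we subtract this multiple of $\psi'$ from $\eta$.

Thus $\eta=a\xi$ on $E$. Now \eqref{eq:symbol} gives $\psi h=a\psi'$ on $E_0$, so $\psi h=a\psi'+B\psi$ on $\ker\xi$ for some matrix $B$. These are linear equations for $(a,B)$ with holomorphic coefficients, solvable for general $\lambda$. They therefore have a meromorphic solution.
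\end{proof}

We say that $(Y,g)$ has degree $\ell$ if $Y$ and $g$ are homogeneous polynomials of degrees $\ell+1$ and $\ell$. The degree of a $1$-form is that of its coefficients.

\begin{lemma}\label{lem:exact}
There is $\ell_0\geq2$ such that the following holds for all $\ell\geq\ell_0$. The operator $K$ is injective in degree $\ell$. If the model is not flexible, every solution of $L\omega=0$ of degree $\ell$ is in the image of $K$.
\end{lemma}
\begin{proof}
Let $\xi\neq0$. The map $K(\xi)$ is injective by Lemma \ref{lem:basic}(b), and $L(\xi)K(\xi)=0$ by Lemma \ref{lem:symbol}. If the model is not flexible, the operator given by Lemma \ref{lem:symbol} preserves $V$, so $\ker L(\xi)=\operatorname{im}K(\xi)$.

Polynomials on $V$ form the graded dual of the ring $S$ of polynomials in $\xi$. So the transposes of $K$ and $L$ form a complex of finitely generated free graded $S$-modules, whose fibre at $\xi$ consists of the transposed symbols. If a complex of free modules is exact at some term on one fibre, it is exact at that term near the corresponding point. Hence the cokernel of the transpose of $K$ is supported at the origin. In the non-flexible case, so is the homology at the middle term. Finitely generated graded modules supported at the origin vanish in large degrees, and dualizing gives the lemma.
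\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
(a) Let $D$ map $V_1=\ker\xi$ into $V$, with $DV\not\subset V$. Choose $w$ with $\xi(w)=1$, and write points of $V$ as $x=f+sw$ with $f\in V_1$. For a function $\phi(s)$ with $\phi(0)=0$, consider the coframe
\begin{equation}\label{eq:family}
\theta=\dd x+\frac{\dd\phi}{\dd s}\,(Df)\,\dd s
\end{equation}
near the origin. We first check that it is of equation type.

Work near a point of $I$ where $D$ has no pole, and let $U_s=\exp(\phi(s)D)$. Since the leading coefficient of $D$ is scalar, this operator has the form $(U_sf)(t)=G_s(t)f(\Lambda_s(t))$. Here $\Lambda_s$ is a change of variable and $G_s$ is an invertible matrix. Define an $n$-parameter family of $\C^m$-valued functions of $t$ by
\begin{equation}\label{eq:solutions}
y(x;\cdot)=U_sf+\int_0^sU_rw\,\dd r.
\end{equation}
Its differential with respect to $x$ is
\[
U_s\Bigl(\dd f+w\,\dd s+\frac{\dd\phi}{\dd s}(Df)\,\dd s\Bigr)=U_s\theta.
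\]
The space $U_sV$ is the solution space of a linear system of order $k+1$. Hence $(x,t)\mapsto(t,y,\partial_ty,\ldots,\partial_t^ky)$ is a local biholomorphism, and \eqref{eq:solutions} is the general solution of a system \eqref{eq:ODE}. The function $U_s\theta(X)$ has a zero of order at least $k$ at $t$ exactly when $\theta(X)\in\gamma(\Lambda_s(t))$. So $\theta$ is adapted to the cone structure of this system. By Proposition \ref{prop:type}(c), it is of equation type over all of $I$.

Now take $\phi=s^\ell$ with $\ell>\ell_0$. Define $h\in\End V$ by $h|_{V_1}=D$ and $hw=0$. Then $\theta=\dd x+\omega$, where
\[
\omega=\ell s^{\ell-1}(hx)\,\dd s=\dd(s^\ell hx)-s^\ell h\,\dd x
\]
has degree $\ell$. So $\theta$ has the same $(\ell-1)$-jet as the flat coframe. Suppose that the structure is flat near some point $(0,\lambda)$. After composing the flattening map $\Phi$ with an affine map, we have
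\[
\dd\Phi=e^g\theta,\qquad\Phi(x)=x+O(|x|^2),\qquad g(0)=0,
\]
with $g$ taking values in $\g$.

Let $(Y_j,g_j)$ be the lowest term of $(\Phi-\id,g)$, of degree $j$. If $j<\ell$, then $\dd Y_j=g_j\,\dd x$. So the Jacobian matrix of the vector field $Y_j$ lies in $\g$, and its flow preserves the flat structure. Composing $\Phi$ with the flow at time $-1$ increases $j$. We may thus assume that there are no terms of degree less than $\ell$. The terms of degree $\ell$ then show that $\omega$ is in the image of $K$. Therefore $s^\ell h\,\dd x=K(Y,\tilde g)$ for a pair of degree $\ell$.

For $u\in V_1$ we obtain $K(\partial_uY,\partial_u\tilde g)=0$. By Lemma \ref{lem:exact}, $Y$ and $\tilde g$ depend on $s$ alone, say $Y=s^{\ell+1}w_0$ and $\tilde g=s^\ell g_0$. Then $h=(\ell+1)\,\xi\otimes w_0+g_0$. So $D$ agrees on $V_1$ with a first order operator that preserves $V$. By Lemma \ref{lem:basic}(b) the two operators are equal, which contradicts $DV\not\subset V$.

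(b) Let $\theta$ and $\tilde\theta$ be coframes of equation type near $0\in V$ with the same $\ell_0$-jet. After a linear change of coordinates, $\theta_0=\id$. Write $\tilde\theta=\theta+\omega+O(|x|^{\ell+1})$, with $\omega$ of degree $\ell>\ell_0$. The structure functions satisfy
\[
\tilde c=c+\dd\omega+O(|x|^\ell).
\]
For $(m,k)\neq(2,1)$ both $c$ and $\tilde c$ take values in $\cA$, so $L\omega=0$. For $(m,k)=(2,1)$ subtract the two equations \eqref{eq:second}. The quadratic terms differ by $O(|x|^{\ell-1})$, so the terms of degree $\ell-2$ give $L\omega=0$ again.

By Lemma \ref{lem:exact}, $\omega=K(Y,g)$. The coframe $e^{-g}(\id-Y)^*\tilde\theta$ defines a structure isomorphic to that of $\tilde\theta$, and agrees with $\theta$ through degree $\ell$. We iterate, combining the gauge factors by the Baker--Campbell--Hausdorff formula. This produces formal series $\Phi=x+O(|x|^2)$ and $g=O(|x|)$, with $g$ taking values in $\g$, such that
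\begin{equation}\label{eq:equiv}
\Phi^*\tilde\theta=e^g\theta.
\end{equation}

It remains to prove convergence. Differentiate \eqref{eq:equiv} $\ell_0$ times. The derivatives of $\Phi$ of order $\ell_0+1$ and of $g$ of order $\ell_0$ enter linearly, through a matrix that is holomorphic in $(x,\Phi,g)$. At the origin this matrix is the map $(Y,g)\mapsto K(Y,-g)$ in degree $\ell_0$, which is injective. Using a holomorphic left inverse, we express these derivatives as holomorphic functions of $x$ and of the lower derivatives. Thus, on each line through the origin, the lower derivatives form a formal solution of a holomorphic system of ordinary differential equations, depending holomorphically on the direction. By Cauchy's theorem they converge near the origin. So \eqref{eq:equiv} gives an isomorphism of the two structures near each point $(0,\lambda)$.
\end{proof}

\begin{remark}\label{rem:normal}
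Let $\dim(V+DV)=n+1$. Put $V_0=V$ and $V_{j+1}=\{f\in V_j\ |\ Df\in V_j\}$. Then $V_0/V_1$ is a line, and $D$ induces injections $V_{j+1}/V_{j+2}\to V_j/V_{j+1}$. Let $r$ be the last index with $V_r\neq V_{r+1}$, put $V_c=V_{r+1}$, and take $u\in V_r\setminus V_c$. Then
\[
V=\langle u,Du,\ldots,D^ru\rangle\oplus V_c,\qquad DV_c\subset V_c,\qquad D^{r+1}u\notin V.
\]
Conversely, every model of this form is flexible. If $a\neq0$, a local change of variables makes $D=\partial_\lambda$, and then $V_c$ is a translation invariant space of exponential polynomials.
\end{remark}

\begin{example}
The classical models are flexible with $a=0$. For the rational normal curve, $V$ consists of the polynomials of degree less than $n$, and $B=\lambda$. For the quadric surface the linear system is $y''=0$ with $m=2$, and $B=\operatorname{diag}(\lambda,0)$. For the system $(y^1)''=-y^1$, $(y^2)''=y^2$ of \cite{K}, one can take $B=\operatorname{diag}(0,e^{2\lambda})$.

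Flexible models may also be highly transcendental. By H\"older's theorem \cite{Ho}, $\lambda$ and the derivatives $\Gamma,\Gamma',\Gamma'',\ldots$ of the Gamma function are algebraically independent. So $V=\langle\Gamma,\Gamma',\ldots,\Gamma^{(n-1)}\rangle$ is a flexible model whose dual curve is Zariski dense.
\end{example}

\subsection{Models whose dual curve lies on no cubic.}
We use the following theorem of Morin \cite{M}, as stated in the introduction of \cite{O}. An irreducible algebraic family of pairwise incident planes in a complex projective space is contained in one of the following families:
\begin{enumerate}
\item[(i)] the planes through a fixed point;
\item[(ii)] the planes meeting a fixed plane in at least a line;
\item[(iii)] the planes in a fixed $\PP^4$, the planes of one ruling of a smooth quadric fourfold, the tangent planes of a Veronese surface, or the planes of the conics on a Veronese surface.
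\end{enumerate}
Each family in (iii) sweeps out a variety of dimension four. For the last two, this is the secant variety of the Veronese surface.

For $\chi\in V^*$ we write $\chi h\in V^*$ and $\chi c\in\Lambda^2V^*$ for the compositions. Let $\Theta(\lambda)\in\Lambda^mV^*$ be the product of the rows of $\psi(\lambda)$.

\begin{lemma}\label{lem:transfer}
Assume that the dual curve lies on no cubic. Let $P\colon V^*\to\Lambda^jV^*$ be a homogeneous polynomial map of degree $1$ or $2$, where $j+m\leq n$. If $\Theta(\lambda)\wedge P(\chi)=0$ for all $\lambda$ and all $\chi\in R(\lambda)$, then $\chi\wedge P(\chi)=0$ for all $\chi\in V^*$.
\end{lemma}
\begin{proof}
The elements of the $m$-plane of a decomposable $\Theta$ are the contractions $\iota_\zeta\Theta$, $\zeta\in\Lambda^{m-1}V$. The equations $\Theta\wedge P(\iota_\zeta\Theta)=0$ are quadratic or cubic in $\Theta$. They hold on the dual curve, hence on the Grassmannian; in the quadratic case, multiply by a Pl\"ucker coordinate to see this. So $\chi\wedge P(\chi)\wedge\chi_2\wedge\cdots\wedge\chi_m=0$ for all $\chi,\chi_2,\ldots,\chi_m$. Since $j+m\leq n$, the claim follows.
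\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
A flexible model is not rigid, by Theorem \ref{thm:dichotomy}(a). Assume that the model is not flexible. We determine $\g$, then $\cA$, and then prove flatness.

\emph{Step 1: every non-zero element of $\g$ has rank at least $4$, and $\dim\g\leq2$.}
Let $h\in\g$ be given by $a\partial_\lambda+B$. If $a=0$, then $\chi h\in R$ for $\chi\in R$. Lemma \ref{lem:transfer} gives $\chi\wedge\chi h=0$ for all $\chi$, so $h$ is a scalar. If $a\neq0$, the kernel of $h$ consists of solutions of a first order system of size $m$. So $h$ has rank at least $n-m\geq4$.

Let $h_1,h_2\in\g$, with $h_1$ not a scalar. For $\chi=b\psi\in R$, both $\chi h_1$ and $\chi h_2$ are multiples of $b\psi'$ modulo $R$. By Lemma \ref{lem:transfer}, $\chi\wedge\chi h_1\wedge\chi h_2=0$ for all $\chi$. On an open set we therefore have $\chi h_2=r_0(\chi)\chi+r_1(\chi)\chi h_1$. Differentiating in $\chi$ shows that the transpose of $h_2-r_0(\chi)\,\id-r_1(\chi)h_1$ takes values in $\langle\chi,\chi h_1\rangle$. This element of $\g$ has rank at most $2$, so it vanishes. Hence $\g=\langle\id,h_0\rangle$ for some $h_0$, and $\g$ is abelian.

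\emph{Step 2: $\cA$ is contained in the span $V^*\wedge\g$.}
Let $c\in\cA\setminus\TT_0$. Condition \eqref{eq:A} says that
\begin{equation}\label{eq:row}
\chi c\equiv\eta\wedge b\psi'\pmod{R}\qquad\text{for }\chi=b\psi.
\end{equation}
Thus $\Theta\wedge(\chi c)^2=0$. As $n-m\geq4$, Lemma \ref{lem:transfer} gives
\begin{equation}\label{eq:cubic}
\chi\wedge\chi c\wedge\chi c=0\qquad\text{for all }\chi\in V^*.
\end{equation}
By Lemma \ref{lem:trace}, $\chi\wedge\chi c$ is not identically zero. By \eqref{eq:cubic} it is decomposable. For general $\chi$ it therefore defines a $3$-dimensional space $\Pi(\chi)\subset V^*$ containing $\chi$. Differentiating \eqref{eq:cubic} in a direction $\zeta$ and multiplying by $\zeta$, we get
\[
(\chi\wedge\chi c)\wedge(\zeta\wedge\zeta c)=0.
\]
So the planes $\PP\Pi(\chi)$ are pairwise incident. They form an irreducible family covering a dense subset of $\PP^{n-1}$, and $n-1\geq5$. This excludes case (iii) of Morin's theorem.

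In case (ii) there is a $3$-dimensional $W\subset V^*$ with $\Pi(\chi)\subset W+\langle\chi\rangle$ for general $\chi$. By continuity, $\chi c\in\Lambda^2W+\chi\wedge V^*$ for all $\chi\notin W$. For general $\lambda$ and $b$ we have $b\psi\notin W$. The right-hand side of \eqref{eq:row} is then also non-zero modulo $R$, since otherwise Lemma \ref{lem:transfer} would give $\chi\wedge\chi c=0$ identically. It follows that $b\psi'\in W+R$. Hence $W+R(\lambda)$ is constant for general $\lambda$. The spaces $R(\lambda)$ span $V^*$, so $n\leq m+3$, a contradiction.

We are left with case (i): there is $\xi\neq0$ with $\xi\wedge\chi\wedge\chi c=0$ for all $\chi$. If $u,v\in\ker\xi$, every $\chi$ that annihilates $u$ and $v$ then annihilates $c(u,v)$. By Lemma \ref{lem:trace}, applied to $\ker\xi$, the restriction of $c$ to $\Lambda^2\ker\xi$ has the form $\beta\wedge\id$. Therefore
\[
c=\beta\wedge\id+\xi\wedge h
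\]
for some $\beta\in V^*$ and $h\in\End V$. Now $\xi\wedge h\in\cA$, which means $L(\xi)h=0$. By Lemma \ref{lem:symbol}, and because the model is not flexible, $h$ agrees on $\ker\xi$ with an element of $\g$. Hence $c\in V^*\wedge\g$.

\emph{Step 3: flatness.}
By Step 2, a coframe of equation type satisfies $\dd\theta=\omega\wedge\theta$ for a $\g$-valued $1$-form $\omega$. As $\g$ is abelian, $\dd\omega\wedge\theta=0$. At a given point, regard $\dd\omega$ as an element $\rho\in\Lambda^2V^*\otimes\g$. It satisfies
\[
\rho(u,v)w+\rho(v,w)u+\rho(w,u)v=0.
\]
So the image of $\rho(u,v)$ lies in $\g u+\g v$, which has dimension at most $4$.

Suppose $\rho\neq0$, and take general $u,v$. By Step 1, the image of $\rho(u,v)$ is all of $\g u+\g v$, and in particular it contains $u$. Since $n>4$, the map $\rho(u,v)$ is singular, so it is a multiple of $h_0-\mu\,\id$ for an eigenvalue $\mu$ of $h_0$. But a general $u$ lies in the image of none of these finitely many singular maps. Hence $\dd\omega=0$. Locally $\omega=\dd g$, with $g$ vanishing at the given point, and $e^{-g}\theta$ is closed. The structure is flat.
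\end{proof}

\begin{example}
There are models that are neither rigid nor flexible. On functions of $(t,y,z)$ consider the contact bracket
\[
\{f,g\}=f_z(g_t+zg_y)-g_z(f_t+zf_y)+f_yg-g_yf.
\]
The spaces
\[
\langle1,t,\ldots,t^{n-3},z,tz\rangle\quad(n\geq4),\qquad\langle1,t,z,2y-tz\rangle
\]
are Lie algebras. Restrict either of them to the curve $(t,y,z)=(\lambda,\Gamma,\Gamma')$, for $\lambda$ in a small disc about a general point. This gives a model $V$ with $m=1$. Along the curve, $\{f,g\}=f_zg'-g_zf'+f_yg-g_yf$, so the bracket belongs to $\cA$. It is not in $\TT_0$, because $\{z,t\}=1$. By Proposition \ref{prop:type}(b), the Maurer--Cartan form of the corresponding Lie group defines a structure of equation type.

We claim that only constant scalars, among first order operators $D$, map a hyperplane $\ker\xi$ into $V$. If $a=0$ and $B$ is not constant, then $B$ preserves no non-zero subspace of $V$. Remark \ref{rem:normal} gives $V=\langle u,Bu,\ldots,B^{n-1}u\rangle$. The dual curve is then algebraic, contrary to H\"older's theorem. If $a\neq0$, extend $D|_{\ker\xi}$ to $h\in\End V$. Then $\psi'\in\langle\psi,\xi,\psi h\rangle$, and this space has dimension $3$ for general $\lambda$, by Lemma \ref{lem:basic}(a). Regard $\psi$ as a polynomial in $t,y,z$, so that
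\[
\psi'=\psi_t+z\psi_y+\Gamma''\psi_z.
\]
By H\"older's theorem, the space $\langle\psi,\xi,\psi h\rangle$ contains both $\psi_t+z\psi_y$ and $\psi_z$ for general $(t,y,z)$. Hence $\xi$ lies in all the spaces $\langle\psi,\psi_t+z\psi_y,\psi_z\rangle$. These are the tangent planes of a smooth rational normal scroll in the first case, and the contact planes of $\PP^3$ in the second. In neither case do they have a common point. This proves the claim.

So the model is not flexible and $\g=\C\,\id$. Since the structure function is not in $\TT_0$, the structure is not flat. The first family shows that the assumption on cubics is needed in Theorem \ref{thm:cubic}. The second model has a Zariski dense dual curve, so that theorem does not extend to $(m,k)=(1,3)$.
\end{example}

\paragraph{\bf Lax systems.}
In the notation of Proposition \ref{prop:type}, the vector fields $\theta^{-1}u-\eta(u)\partial_\lambda$, $u\in E(\lambda)$, span an integrable distribution on $N$. For $(m,k)=(2,1)$ they form the dispersionless Lax pair considered in \cite{FK}, and integrability is a system of partial differential equations for $\theta$. Theorem \ref{thm:dichotomy} decides, for every holomorphic ruled surface that is a model, whether the solutions of this system are determined by a finite jet up to changes of coordinates and of the adapted coframe. They fail to be so exactly for the flexible surfaces, and for those, formula \eqref{eq:family} gives explicit solutions containing an arbitrary function.

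\end{document}
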